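\documentclass[12pt,a4paper]{article}
\usepackage[text={17.0cm,23.7cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}

\title{\textbf{Direct detection limits on inelastic dark matter\\ beyond the kinematic endpoint}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nuclear recoil limits on inelastic dark matter end at the mass splitting $\delta$ for which the fastest particles can no longer up-scatter. Non-galactic components have been invoked to move this endpoint to $1.2$ MeV for a 1 TeV candidate. We show that the same contact interaction is constrained far more strongly by the slow bulk of the halo, which scatters elastically through a virtual excited state. The cross section of this process is fixed by $\delta$ and by the inelastic dark matter-proton cross section $\sigma_p$. We bound its rate from below, with explicit error terms, in the nuclear model used for the existing limits. For isoscalar couplings and a mass of 1 TeV, LUX-ZEPLIN then implies $\sigma_p<7.5\times10^{-38}\,{\rm cm}^2\,(\delta+37\,{\rm keV})/{\rm MeV}$ for $0.4\,{\rm MeV}\le\delta\lesssim10$ MeV. This improves on the limit from non-galactic dark matter by more than three orders of magnitude at 1 MeV, and on the latest heavy-target search by five. We also show that a direct elastic coupling cannot cancel the signal completely, and we bound the number of up-scatterings that any fast population can still produce.
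\end{abstract}

\section{Introduction}

Searches for nuclear recoils are among the most sensitive probes of the particle nature of dark matter~\cite{GW}. The LUX-ZEPLIN (LZ) experiment limits the elastic spin-independent cross section per nucleon to $2.2\times10^{-48}\,{\rm cm}^2$ at a mass of 40 GeV, and to about $3\times10^{-47}\,{\rm cm}^2$ at 1 TeV~\cite{LZ}. Much larger couplings are allowed if the interaction converts the dark matter particle $\chi$ into a partner $\chi'$, heavier by an amount $\delta$~\cite{HMM,TSW}. On a nucleus with reduced mass $\mu$, this transition requires a speed $v>\sqrt{2\delta/\mu}$.

Efforts to probe larger splittings have therefore concentrated on heavier targets~\cite{Bramante,Song} and on faster particles. Herrera, Ibarra and Shirai~\cite{HIS} included dark matter from the Local Group and the Virgo Supercluster, and reached $\delta\simeq1.2$ MeV for a mass of 1 TeV. Simulations of the Local Group have since found no evidence for a Virgo component~\cite{Santos}, while the Large Magellanic Cloud (LMC) has emerged as a likely source of fast particles~\cite{LMC,GRW}. The RES-NOVA collaboration recently excluded cross sections above about $10^{-32}\,{\rm cm}^2$ up to $\delta=510$ keV for the standard halo, and up to 780 keV including the LMC~\cite{RESNOVA}. Splittings in the MeV range are accessible at large cross sections with nuclear isomers~\cite{Hf}, or with the small flux of dark matter ejected by black hole binaries~\cite{AR1,AR2}.

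In this paper we obtain stronger limits without any fast particles. Below threshold, $\chi'$ can still be produced virtually, so that $\chi$ scatters elastically with an amplitude proportional to $1/\delta$. This mechanism is due to Pospelov and Ritz~\cite{PR}. Batell, Pospelov and Ritz~\cite{BPR}, whose work is the closest to ours, used it to constrain light dark photons. They neglected the kinetic energy in the intermediate state and obtained an effective potential $V^2/\delta$. They also noted that for a heavy mediator the nuclear amplitude grows only linearly with the number of nucleons, and in that regime they turned to single nucleons. Loop-induced scattering on nucleons has likewise been evaluated in specific models, see {\it e.g.}~\cite{Bramante}.

To our knowledge, the nuclear amplitude has not been used to constrain the contact interaction for which the limits above are quoted. We will show that it gives the leading direct detection limit for $\delta\gtrsim0.6$ MeV. To this end we derive three results: an error bound on the amplitude that holds to all orders in the coupling, an inequality between its form factor and the standard one, and a lower bound on the signal that survives interference with a direct elastic coupling.

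In section~\ref{sec:flux} we review the dark matter flux and the reach of up-scattering. In section~\ref{sec:amp} we calculate the elastic amplitude, and in section~\ref{sec:limits} we derive the limits. Section~\ref{sec:other} treats other contributions to the amplitude, and section~\ref{sec:concl} contains our conclusions. The proofs and numerical inputs are collected in two appendices.

\section{Dark matter flux and kinematic endpoints}
\label{sec:flux}

We consider a spin-independent contact interaction that turns $\chi$ into $\chi'$, with equal strength $g$ for protons and neutrons. The conventional cross section is $\sigma_p=\mu_p^2g^2/\pi$, where $\mu_p$ is the dark matter-proton reduced mass. For a nucleus of mass $m_A$ and mass number $A$, up-scattering with momentum transfer $q=\sqrt{2m_AE_R}$ is described by
\begin{align}
\frac{d\sigma}{dE_R}=\frac{m_AA^2\sigma_p}{2\mu_p^2v^2}F^2(q)\,,\qquad v\ge v_{\rm min}=\frac{q}{2\mu}+\frac{\delta}{q}\,.
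\label{eq:up}
\end{align}
As in~\cite{HIS}, we use the Helm model~\cite{Helm}. The nucleon density $n(r)$ is a uniform ball of radius $R$ smeared with a Gaussian of width $s$, and
\begin{align}
F(q)=\Phi(qR)\,e^{-q^2s^2/2}\,,\qquad \Phi(x)=\frac{3j_1(x)}{x}\,.
\end{align}
The parameters of~\cite{LS} give $s=0.9$ fm, with $R=5.836$ fm for xenon ($A=131$, $m_A=122$ GeV) and $R=6.564$ fm for tungsten ($A=184$, $m_A=171.3$ GeV). Unless stated otherwise, $m_\chi=1$ TeV.

The flux of~\cite{HIS} adds two isotropic components to the Standard Halo Model (SHM). The Local Group component has a speed of 600 km/s. The Virgo component has $v_{\rm VS}=1000$ km/s and density $\rho_{\rm VS}=10^{-5}\,{\rm GeV/cm^3}$. For $\delta\ge0.6$ MeV, the only process that falls in the energy windows of that analysis is the scattering of Virgo particles on tungsten.

For the comparison below we need an upper bound on this signal. With $v_\odot=232$ km/s, the largest speed at the detector is $v_*=v_{\rm VS}+v_\odot$. Writing $v_{\rm th}=\sqrt{2\delta/\mu}$, the mean inverse speed above threshold is at most $(v_*-v_{\rm th})/(2v_{\rm VS}v_\odot)$. The momentum transfer is at least $q_-=\mu\big(v_*-\sqrt{v_*^2-v_{\rm th}^2}\big)$. Since $\Phi^2(x)\le9(1+x^2)/x^6$, the number of events in a tungsten exposure ${\cal E}$ obeys
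\begin{align}
{\cal N}_{\rm VS}\le{\cal E}\,\frac{\rho_{\rm VS}}{m_\chi}\,\frac{A^2\sigma_p}{4\mu_p^2m_A}\,
\frac{v_*-v_{\rm th}}{2v_{\rm VS}v_\odot}\,
\frac{9(1+q_-^2R^2)}{(q_-R)^6}\,\frac{e^{-q_-^2s^2}}{s^2}\,.
\label{eq:floor}
\end{align}
The largest exposure on tungsten in~\cite{HIS} is 90.1 kg$\times$days of CaWO$_4$ (64\% tungsten by mass), with a limit of 3 events. Setting the right-hand side of Eq.~(\ref{eq:floor}) equal to 3 gives the smallest cross section that this method could exclude, even with perfect efficiency at all energies. It is listed in Table~\ref{tab:limits}. The signal vanishes for $\delta>\mu v_*^2/2\simeq1.2$ MeV.

Our own limits use only the SHM, with the conventions of LZ~\cite{Baxter}: a density of $0.3\,{\rm GeV/cm^3}$, a most probable speed $v_0=238$ km/s and a detector speed $v_E\simeq250$ km/s. Moreover, we discard all particles faster than $v_c=400$ km/s in the detector frame. The high-velocity tail thus plays no role.

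\section{Elastic scattering through the excited state}
\label{sec:amp}

For a nucleus in its ground state, the relative motion is governed by the Hamiltonian
\begin{align}
H=\frac{p^2}{2\mu}+\begin{pmatrix}0&V(r)\\ V(r)&\delta\end{pmatrix},\qquad V(r)=g\,n(r)\,,
\label{eq:H}
\end{align}
in the basis $(\chi,\chi')$. Its first Born approximation is Eq.~(\ref{eq:up}), so it contains no new parameter. Contributions not described by Eq.~(\ref{eq:H}) are discussed in section~\ref{sec:other}.

Let the kinetic energy be $E=k^2/2\mu=\mu v^2/2<\delta$. Then the operator
\begin{align}
D=\delta+\frac{p^2-k^2}{2\mu}\ \ge\ \delta-E
\end{align}
is positive, and the closed channel can be eliminated exactly~\cite{Feshbach}: $\psi_{\chi'}=-D^{-1}V\psi_\chi$. The light state therefore moves in the attractive potential $-VD^{-1}V$. To order $g^2$, its elastic amplitude and cross section are
\begin{align}
T=-\langle\vec k'|VD^{-1}V|\vec k\rangle\,,\qquad \frac{d\sigma_{\rm el}}{dE_R}=\frac{m_A|T|^2}{2\pi v^2}\,,
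\label{eq:T}
\end{align}
where $\langle\vec r\,|\vec k\rangle=e^{i\vec k\cdot\vec r}$ and $\vec q=\vec k'-\vec k$.

The size of $T$ is set by the mean nuclear density and by the mean energy denominator,
\begin{align}
\bar n=\frac1A\int d^3r\,n^2\,,\qquad \Delta=\delta+\varepsilon\,,\qquad\varepsilon=\frac{\langle l^2\rangle}{2\mu}\,.
\end{align}
Here, averages over the virtual momentum $\vec l$ are taken with weight $F^2(l)\,d^3l$. For xenon, $\bar n=0.117\,{\rm fm}^{-3}$ and $\varepsilon=37$ keV. We show in appendix~\ref{app:amp} that
\begin{align}
T=-\frac{g^2A\bar n}{\Delta}\Big[\widetilde F(q)+e(q,v)\Big]\,,\qquad
\widetilde F=F_2+\frac{\varepsilon}{\Delta}\,(F_2-F_\nabla)\,,
\label{eq:Texp}
\end{align}
where $F_2$ and $F_\nabla$ are the Fourier transforms of $n^2$ and $|\nabla n|^2$, normalized to one at $q=0$. The remainder satisfies
\begin{align}
|e(q,v)|\le\frac{(\langle l^4\rangle-\langle l^2\rangle^2)/4\mu^2+v^2\langle l^2\rangle/3}{\Delta\,(\delta-E)}
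\le\zeta\equiv\frac{(56\,{\rm keV})^2+(69\,{\rm keV})^2}{\Delta\,(\delta-97\,{\rm keV})}\,,
\label{eq:zeta}
\end{align}
where the last step is for xenon and $v\le v_c$. One finds $\zeta=0.060$ at $\delta=0.4$ MeV and $\zeta=0.0084$ at 1 MeV. For large $\delta$, Eq.~(\ref{eq:Texp}) reduces to the local potential of~\cite{BPR}.

All higher orders in $g$ together change $e$ by at most
\begin{align}
\frac{\lambda}{1-\lambda}\,\frac{\Delta}{\delta-E}\,,\qquad
\lambda=\frac{\mu R^2V_0^2}{\delta-E}=1.3\times10^{-8}\Big(\frac{\sigma_p}{10^{-38}\,{\rm cm}^2}\Big)\Big(\frac{\rm MeV}{\delta-E}\Big)\,,
\label{eq:born}
\end{align}
with $V_0=3gA/(4\pi R^3)$. They are negligible near our limits.

The elastic cross section thus takes the standard spin-independent form, with $F$ replaced by $\widetilde F+e$ and with an effective cross section per nucleon
\begin{align}
\sigma_{\rm eff}=\frac{\pi\,\bar n^2\sigma_p^2}{\mu_p^2\,\Delta^2}
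=7.4\times10^{-49}\,{\rm cm}^2\,\Big(\frac{\sigma_p}{10^{-38}\,{\rm cm}^2}\Big)^2\Big(\frac{\rm MeV}{\Delta}\Big)^2 .
\label{eq:seff}
\end{align}
It has no threshold in velocity and decreases only as a power of the splitting.

It remains to compare the two form factors. The distribution $n^2$ is more compact than $n$, so $\widetilde F$ falls more slowly than $F$. In appendix~\ref{app:amp} we show that, below the first zero of $F$ ($E_R<94$ keV in xenon),
\begin{align}
\frac{d}{dq^2}\,\frac{\widetilde F}{F}\ \ge\ b=0.747\,{\rm fm}^2\,,\qquad\text{and hence}\qquad
\widetilde F\ge\Big(1+\frac{E_R}{E_b}\Big)F\,,
\label{eq:slope}
\end{align}
with $E_b=1/(2m_Ab)=214$ keV. The inequality is exact for $F_2$. In extending it to $\widetilde F$ we drop terms in the amplitude of order $(\varepsilon/\Delta)(s/R)^2\lesssim2\times10^{-3}$.

\section{Impact on nuclear recoil searches}
\label{sec:limits}

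We approximate the LZ acceptance by a constant between 5 and 55 keV, and we treat the published limit $\sigma_{\rm LZ}$ as a limit on the number of events in this window. For a form factor $X(q,v)$, the number of elastic events from particles slower than $v_c$ is proportional to the cross section times
\begin{align}
\|X\|^2=\int_{5\,{\rm keV}}^{55\,{\rm keV}}dE_R\int_{q/2\mu\le v\le v_c}d^3v\,\frac{f(\vec v)}{v}\,|X|^2\,,
\end{align}
where $f$ is the velocity distribution at the detector. We denote by $\|F\|_0$ the norm of the standard form factor without the cut at $v_c$. The experiment requires
\begin{align}
\sigma_{\rm eff}\,\|\widetilde F+e\|^2\le\sigma_{\rm LZ}\,\|F\|_0^2\,.
\label{eq:count}
\end{align}

Only four properties of the standard spectrum are needed. They are evaluated in appendix~\ref{app:num}:
\begin{align}
\frac{\|F\|}{\|F\|_0}\simeq0.87\,,\qquad\frac{\|1\|}{\|F\|}\simeq1.9\,,\qquad
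\bar E_R\simeq19\,{\rm keV}\,,\qquad w\simeq11\,{\rm keV}\,.
\label{eq:inputs}
\end{align}
Here $\bar E_R$ and $w$ are the mean and the standard deviation of the recoil energy, weighted with the integrand of $\|F\|^2$. Eq.~(\ref{eq:slope}) gives $\|\widetilde F\|\ge(1+\bar E_R/E_b)\|F\|$, and Eq.~(\ref{eq:zeta}) gives $\|e\|\le\zeta\|1\|$. By the triangle inequality,
\begin{align}
\kappa\equiv\frac{\|\widetilde F+e\|}{\|F\|_0}\ \ge\ 0.87\,(1.09-1.9\,\zeta)\ \ge\ 0.85\qquad\text{for }\delta\ge0.4\ {\rm MeV}.
\end{align}
Eqs.~(\ref{eq:seff}) and (\ref{eq:count}) now imply
\begin{align}
\sigma_p\le\frac{\mu_p\Delta}{\kappa\,\bar n}\sqrt{\frac{\sigma_{\rm LZ}}{\pi}}\,.
\label{eq:master}
\end{align}
For $m_\chi=1$ TeV we obtain our main result, the 90\% C.L. limit
\begin{align}
\boxed{\ \sigma_p<7.5\times10^{-38}\,{\rm cm}^2\,\Big(\frac{\delta+37\,{\rm keV}}{\rm MeV}\Big)\Big(\frac{\sigma_{\rm LZ}}{3\times10^{-47}\,{\rm cm}^2}\Big)^{1/2}\ }
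\label{eq:main}
\end{align}
Because of the square root, an error of a factor of two in the experimental input or in the halo density would change the limit by only 40\%. The excluded region extends upwards at least to $\sigma_p=10^{-32}\,{\rm cm}^2$ (appendix~\ref{app:num}).

\begin{table}[t]
\centering
\begin{tabular}{cccc}
\toprule
$\delta$ [MeV]&Virgo flux, at best&This work&This work, worst-case\\
&Eq.~(\ref{eq:floor})&Eq.~(\ref{eq:main})&interference, Eq.~(\ref{eq:tuned})\\
\midrule
0.6&$1.1\times10^{-36}$&$4.8\times10^{-38}$&--\\
0.8&$1.4\times10^{-35}$&$6.3\times10^{-38}$&$2.4\times10^{-36}$\\
1.0&$3.2\times10^{-34}$&$7.8\times10^{-38}$&$2.2\times10^{-36}$\\
1.2&$1.8\times10^{-31}$&$9.3\times10^{-38}$&$2.3\times10^{-36}$\\
3&no limit&$2.3\times10^{-37}$&$4.5\times10^{-36}$\\
10&no limit&$7.5\times10^{-37}$&--\\
\bottomrule
\end{tabular}
\caption{Upper limits on $\sigma_p$, in cm$^2$, for isoscalar couplings and $m_\chi=1$ TeV. The second column is the best limit obtainable with the flux and the data of~\cite{HIS}. Dashes mark splittings for which we do not quote a worst-case limit.}
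\label{tab:limits}
\end{table}

As Table~\ref{tab:limits} shows, the gain over~\cite{HIS} is at least a factor of 20 at $\delta=0.6$ MeV, 4000 at 1 MeV and $10^6$ at 1.2 MeV. At the RES-NOVA endpoints of 510 and 780 keV, Eq.~(\ref{eq:main}) gives $4\times10^{-38}$ and $6\times10^{-38}\,{\rm cm}^2$, compared with about $10^{-32}\,{\rm cm}^2$ in~\cite{RESNOVA}. Below about 0.5 MeV, up-scattering in xenon can remain more sensitive if a fast component exists.

For heavier dark matter, $\sigma_{\rm LZ}$ is nearly proportional to $m_\chi$. Our limit therefore weakens as $\sqrt{m_\chi}$, whereas the limits from up-scattering weaken linearly. The coefficient in Eq.~(\ref{eq:main}) becomes about $2.4\times10^{-37}\,{\rm cm}^2$ at 10 TeV.

This has a consequence for the 248 keV event recently reported by LZ. It was noted in~\cite{GLRW} that dark matter boosted by black hole binaries could account for it, with $\sigma_p\sim10^{-36}$--$10^{-32}\,{\rm cm}^2$ and $\delta\sim0.4$--$1.4$ MeV. For a purely inelastic isoscalar contact interaction and masses between 1 and 10 TeV, this region is excluded by the low-energy data of the same experiment.

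For unequal couplings, $gA$ is replaced by $Zg_p+(A-Z)g_n$. Away from the zero of this combination, the limit on $\sigma_p$ is multiplied by the usual factor $A^2/[Z+(A-Z)g_n/g_p]^2$. For $Z$-boson exchange, the limit on the neutron cross section is about three times Eq.~(\ref{eq:main}). It does not reach the Higgsino value of $7\times10^{-39}\,{\rm cm}^2$, so we do not improve on the bound $\delta>566$ keV from Higgsino annihilation in the Sun~\cite{Sun}. Unlike that bound, ours assumes nothing about annihilation.

Finally, Eq.~(\ref{eq:main}) restricts what any fast population can achieve. From Eq.~(\ref{eq:up}), every up-scattering has $1/v\le q/\delta$. Parseval's identity gives $\int qF^2\,dq^2=4\pi^2\bar n/A$. Therefore, at every non-relativistic speed, the coherent up-scattering cross section obeys
\begin{align}
\sigma v=\frac{A^2\sigma_p}{4\mu_p^2}\int_{v_{\rm min}(q)\le v}dq^2\,\frac{F^2}{v}\ \le\ \frac{\pi^2A\bar n}{\mu_p^2}\,\frac{\sigma_p}{\delta}\,.
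\end{align}
The ratio $\sigma_p/\delta$ is bounded by Eq.~(\ref{eq:main}), and $\bar n\le0.121\,{\rm fm}^{-3}$ for targets up to lead. A population of density $\rho_f$, with an arbitrary velocity distribution, then yields
\begin{align}
{\cal N}_{\rm up}<5\times10^{8}\,\Big(\frac{\rho_f}{\rm GeV/cm^3}\Big)\Big(\frac{\cal E}{\rm tonne\times year}\Big)\,,
\label{eq:nogo}
\end{align}
independently of the splitting.

A competitive limit requires at least 2.3 expected events. With the Virgo density, this is impossible for exposures below 160 kg$\times$days, whatever the speed of the particles. With the 4.2 tonne$\times$years of LZ, it requires $\rho_f>10^{-9}\,{\rm GeV/cm^3}$. A steady isotropic source at the Galactic Center would have to eject more than $2\times10^{-5}\,M_\odot$ of dark matter per year to supply this density at $v\ge10^3$ km/s. For comparison, consider $N\sim3\times10^4$ black holes of mass $M=10\,M_\odot$, as in~\cite{AR2}, in a dark matter density as large as $\rho\sim10^5\,M_\odot/{\rm pc}^3$. A rough estimate of their ejection rate is $N\pi(GM/v^2)^2\rho v\sim2\times10^{-8}\,M_\odot$ per year.

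\section{Impact of other contributions to the amplitude}
\label{sec:other}

A complete model may contain a direct elastic coupling to nucleons, at tree level or from loops at short distances. This coupling is set to zero in the purely inelastic scenario, but it can have either sign, and for weak-scale mediators it can be comparable to Eq.~(\ref{eq:Texp}). One may therefore ask whether the two amplitudes can cancel.

A spin-independent contact coupling has the standard form factor. It replaces $\widetilde F+e$ by $\widetilde F+e+cF$, with a real constant $c$. Let $h=\widetilde F/F$, and let averages be weighted with the integrand of $\|F\|^2$. Then
\begin{align}
\frac{\|\widetilde F+cF\|^2}{\|F\|^2}=\big(c+\langle h\rangle\big)^2+{\rm Var}(h)\,.
\end{align}
A strong suppression thus requires $c$ to be tuned to $-\langle h\rangle\simeq-1.1$. Even then the variance remains. For two independently drawn recoil energies, Eq.~(\ref{eq:slope}) gives
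\begin{align}
{\rm Var}(h)=\frac12\Big\langle\big[h(E_R)-h(E_R')\big]^2\Big\rangle\ \ge\ \frac{\big\langle(E_R-E_R')^2\big\rangle}{2E_b^2}=\frac{w^2}{E_b^2}\,.
\end{align}
Hence Eq.~(\ref{eq:master}) holds for every value of $c$, with
\begin{align}
\kappa\ \ge\ 0.87\,(0.051-1.9\,\zeta)\,,
\label{eq:tuned}
\end{align}
provided the right-hand side is positive.

The resulting limits are given in the last column of Table~\ref{tab:limits}. For $\delta\ge0.8$ MeV they are still stronger than those from the Virgo flux. They use the same maximum number of events as before. This is a cruder approximation here, because the tuned spectrum has a node; allowing four times as many events would double the limits. We have not considered cancellations against momentum-dependent operators.

The Hamiltonian (\ref{eq:H}) also omits intermediate states in which the nucleus is excited. With excitation energies $\omega_j\ge0$, transition potentials $V_j$, and the interaction regulated at short distances, the second-order amplitude is
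\begin{align}
-T=\sum_j\langle\vec k'|V_j^\dagger\,(D+\omega_j)^{-1}V_j|\vec k\rangle\equiv K_0+K_{\rm exc}\,,
\end{align}
where $K_0$ is the ground state term. Both terms are positive semi-definite kernels on the sphere $|\vec k|=|\vec k'|$. The total elastic cross section is proportional to ${\rm tr}\,(K_0+K_{\rm exc})^2$, which is at least ${\rm tr}\,K_0^2$ because ${\rm tr}\,K_0K_{\rm exc}\ge0$. Nuclear excitations can therefore only increase the forward amplitude and the total cross section.

This argument does not fix their sign at each recoil energy, so we also estimate their size. Two kinds of excitation matter.

Surface vibrations have energies comparable to $\delta$. A mode of amplitude $\beta$ produces a mean square density fluctuation $\beta^2R^2|\nabla n|^2/4\pi$. Its contribution relative to $K_0$ is then at most of order $\beta^2R^2\langle l^2\rangle/4\pi$, which is 2\% for $\beta=0.2$.

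States in which a single nucleon recoils have much larger energy denominators. Their sum reproduces the elastic amplitude on free nucleons, which is part of $c$, up to a medium correction. On dimensional grounds this correction is of order $g^2m_pk_F/\pi^2$ per nucleon, with $k_F\simeq260$ MeV the Fermi momentum. Relative to $g^2\bar n/\Delta$, it amounts to $3\%\times(\Delta/{\rm MeV})$.

These two numbers are estimates rather than bounds. They are the reason why we quote Eq.~(\ref{eq:main}) only up to 10 MeV, where the nuclear uncertainty reaches about 30\%, and the worst-case limit only up to 3 MeV.

\section{Conclusions}
\label{sec:concl}

We have shown that nuclear recoil limits on the inelastic contact interaction do not stop at the kinematic endpoint. The elastic scattering that this interaction induces is fixed by $\sigma_p$, $\delta$ and the nuclear density, and we have bounded its rate from below within the Helm model. Using only halo particles slower than 400 km/s, the LZ data imply $\sigma_p<7.5\times10^{-38}\,{\rm cm}^2\,(\delta+37\,{\rm keV})/{\rm MeV}$ for a 1 TeV isoscalar candidate.

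For $\delta\gtrsim0.6$ MeV this is, to our knowledge, the strongest direct detection limit on this interaction. It extends the range of splittings covered in~\cite{HIS} by a factor of about eight, without assuming a non-galactic component. A direct elastic coupling tuned for maximal cancellation weakens it by a factor of at most about 30 at $\delta=1$ MeV.

The limit does not reach the Higgsino cross section, and we have not addressed electron recoils. Searches for up-scattering on heavy targets remain well motivated, but to explore new parameter space of the purely inelastic contact interaction they must reach cross sections below Eq.~(\ref{eq:main}).

\appendix

\section{Derivation of the bounds on the amplitude}
\label{app:amp}

\paragraph{Energy denominator.} We start from the operator identity
\begin{align}
\frac1D=\frac2\Delta-\frac{D}{\Delta^2}+\frac{(D-\Delta)\,D^{-1}(D-\Delta)}{\Delta^2}\,.
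\label{eq:id}
\end{align}
Let $I=\int d^3r\,V^2=g^2A\bar n$, so that $\int d^3r\,|\nabla V|^2=I\langle l^2\rangle$. For $|\vec k'|=|\vec k|$ one has $\vec k\cdot\vec k'-k^2=-q^2/2$, and
\begin{align}
\langle\vec k'|V(p^2-k^2)V|\vec k\rangle=\int d^3r\,e^{-i\vec q\cdot\vec r}\Big[|\nabla V|^2-\frac i2\,\vec q\cdot\nabla V^2-\frac{q^2}{2}V^2\Big].
\end{align}
The last two terms cancel after an integration by parts. Therefore $\langle\vec k'|VDV|\vec k\rangle=I(\delta\,F_2+\varepsilon F_\nabla)$, and the first two terms of Eq.~(\ref{eq:id}) give $I\widetilde F/\Delta$.

For the third term, write the momentum in the state $V|\vec k\rangle$ as $\vec k+\vec l$. Then $D-\Delta=(l^2-\langle l^2\rangle)/2\mu+\vec v\cdot\vec l$. Since $F$ is isotropic, the squared norm of $(D-\Delta)V|\vec k\rangle$ is
\begin{align}
I\left[\frac{\langle l^4\rangle-\langle l^2\rangle^2}{4\mu^2}+\frac{v^2\langle l^2\rangle}{3}\right],
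\end{align}
and the same holds for $\vec k'$. The Cauchy-Schwarz inequality and $0<D^{-1}\le(\delta-E)^{-1}$ give Eq.~(\ref{eq:zeta}).

\paragraph{Higher orders.} The exact wave function solves $\psi=e^{i\vec k\cdot\vec r}+G_0VD^{-1}V\psi$, where $G_0$ has the kernel $\mu e^{ikr}/(2\pi r)$. We bound each factor in the supremum norm. The operator $D^{-1}$ has a positive Yukawa kernel with integral $(\delta-E)^{-1}$, and $0\le V\le V_0$. The Coulomb potential of a smeared ball cannot exceed the central potential of the sharp ball, so the norm of $G_0V$ is at most $\mu V_0R^2$.

The full operator thus has norm at most $\lambda$. For $\lambda<1$ the Born series converges, and $|\psi-e^{i\vec k\cdot\vec r}|\le\lambda/(1-\lambda)$. The change in $T$ is at most this number times $\int d^3r\,V(D^{-1}V)\le I/(\delta-E)$. This proves Eq.~(\ref{eq:born}).

\paragraph{Form factor.} Write $n=n_0\,\theta_R*G_s$, where $\theta_R$ is the indicator function of the ball and $G_s$ is a normalized Gaussian of variance $s^2$ per component. The identity
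\begin{align}
G_s(\vec r-\vec x)\,G_s(\vec r-\vec x')=G_{\sqrt2s}(\vec x-\vec x')\;G_{s/\sqrt2}\Big(\vec r-\frac{\vec x+\vec x'}{2}\Big)
\end{align}
gives
\begin{align}
n^2=n_0^2\;G_{s/\sqrt2}*L\,,\qquad L(\vec z)=\big\langle\theta_R(\vec z+\vec u)\,\theta_R(\vec z-\vec u)\big\rangle_{\vec u}\,,
\end{align}
where $\vec u$ is Gaussian with variance $s^2/2$ per component.

For fixed $\vec u$, the product of indicator functions describes a lens. When it is not empty, the lens is convex, contains the origin and lies within the ball of radius $R$. Along any direction it therefore occupies an interval $0\le z<a$ with $a\le R$. Since $\vec u$ is isotropic, the distribution of $a$ does not depend on the direction. Hence $L$ is a positive superposition of uniform balls of radii $a\le R$, and
\begin{align}
\frac{F_2}{F}=\langle H_a\rangle_a\,,\qquad H_a=e^{q^2s^2/4}\,\frac{\Phi(qa)}{\Phi(qR)}\,,
\end{align}
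where each ball is weighted by its volume.

Now use the product formula $\Phi(x)=\prod_j(1-x^2/x_j^2)$, with $x_1=4.493$ and $\sum_jx_j^{-2}=1/10$. For $qR<x_1$,
\begin{align}
\frac{d\ln H_a}{dq^2}=\frac{s^2}{4}+\sum_j\frac{x_j^2\,(R^2-a^2)}{(x_j^2-q^2R^2)(x_j^2-q^2a^2)}\ \ge\ \frac{s^2}{4}+\frac{R^2-a^2}{10}\,.
\end{align}
In particular $H_a\ge1$, so the same lower bound applies to $dH_a/dq^2$. Averaging over $a$,
\begin{align}
\frac{d}{dq^2}\frac{F_2}{F}\ \ge\ b=\frac{s^2}{4}+\frac{R^2-\langle a^2\rangle_a}{10}\,.
\label{eq:b}
\end{align}

For the gradient term, differentiating the Helm density gives $r^2|\nabla n|^2\propto(R-s^2/r)^2e^{-(r-R)^2/s^2}$ in the surface region, and an exponentially small weight elsewhere. This is a Gaussian shell of radius $R$, so $F_\nabla=e^{-q^2s^2/4}j_0(qR)+{\cal O}(s^2/R^2)$. Dropping the last term and using $j_0=\Phi+x\Phi'/3$,
\begin{align}
\frac{F_2-F_\nabla}{F}=e^{q^2s^2/4}\left[\Big\langle\frac{\Phi(qa)}{\Phi(qR)}\Big\rangle_a-1+\frac23\sum_j\frac{q^2R^2}{x_j^2-q^2R^2}\right].
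\end{align}
Both factors are non-negative and increase with $q^2$. The gradient term therefore adds to the slope in Eq.~(\ref{eq:b}), which establishes Eq.~(\ref{eq:slope}).

\paragraph{Moments.} Let $t=u/R$. Relative to the full ball, the lens has volume $1-\frac32t+\frac12t^3$, and its integral of $z^2$ is $1-\frac52t+\frac53t^2-\frac16t^5$. We average over $\vec u$, set $y=s/R$ and neglect terms of order $e^{-R^2/s^2}$:
\begin{align}
\bar n=\frac{3A}{4\pi R^3}\,B\,,\qquad B=1-\frac{3y-2y^3}{\sqrt\pi}\,,\qquad
\frac{\langle a^2\rangle_a}{R^2}=\frac1B\Big[1+\frac52y^2-\frac{5y+2y^5}{\sqrt\pi}\Big].
\end{align}
Since $F^2(l)$ depends on $s$ only through $e^{-l^2s^2}$, one also has $\langle l^{2m}\rangle=B^{-1}(-\partial/\partial s^2)^mB$. For xenon, $B=0.743$, $\langle a^2\rangle_a=0.840\,R^2$, $\langle l^2\rangle=0.2065\,{\rm fm}^{-2}$ and $\langle l^4\rangle=0.140\,{\rm fm}^{-4}$. With $\mu=108.7$ GeV, these give the values of $\bar n$, $\varepsilon$, $\zeta$ and $b$ used in the text.

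\section{Inputs for the upper limits}
\label{app:num}

For a Maxwellian halo, the mean inverse speed above a speed $v$ is proportional to
\begin{align}
\hat\eta(v)={\rm erf}\Big(\frac{v+v_E}{v_0}\Big)-{\rm erf}\Big(\frac{v-v_E}{v_0}\Big)\,,\qquad\hat\eta(v_c)=0.373\,.
\end{align}
The truncation at the escape velocity changes the ratios below by less than 1\%. We evaluate the energy integrals with the midpoint rule in five bins of 10 keV, which is accurate to a few per cent. The values are listed in Table~\ref{tab:inputs}.

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\toprule
$E_R$ [keV]&10&20&30&40&50&Sum\\
\midrule
$F^2$&0.612&0.362&0.206&0.111&0.056&\\
$q/2\mu$ [km/s]&68&96&118&136&152&\\
$\hat\eta(q/2\mu)\,F^2$&1.017&0.579&0.317&0.165&0.079&2.157\\
$\hat\eta(q/2\mu)-\hat\eta(v_c)$&1.289&1.226&1.165&1.106&1.049&5.835\\
$[\hat\eta(q/2\mu)-\hat\eta(v_c)]\,F^2$&0.788&0.444&0.240&0.123&0.059&1.654\\
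\bottomrule
\end{tabular}
\caption{The standard elastic spectrum in xenon for $m_\chi=1$ TeV.}
\label{tab:inputs}
\end{table}

The three sums are proportional to $\|F\|_0^2$, $\|1\|^2$ and $\|F\|^2$. They give $\|F\|/\|F\|_0=0.876$ and $\|1\|/\|F\|=1.88$, while the last row gives $\bar E_R=19.2$ keV and $w=11.1$ keV. In Eq.~(\ref{eq:inputs}), each number is rounded in the direction that weakens the limit.

We finally check the upper edge of the excluded region. For $\delta\ge0.4$ MeV, particles slower than $v_c$ cannot up-scatter on any nucleus in the Earth. For nuclei up to iron, the bound $|T|\le I/(\delta-E)$ gives an elastic cross section below $1.5\,A^4\sigma_{\rm eff}$. The whole Earth is then transparent up to $\sigma_{\rm eff}\sim10^{-40}\,{\rm cm}^2$, where the rate already exceeds the LZ limit by a factor of $10^6$.

For larger cross sections, the particles arriving from overhead suffice. At $\sigma_p=10^{-32}\,{\rm cm}^2$ one has $\sigma_{\rm eff}<4\times10^{-36}\,{\rm cm}^2$ and $\lambda<0.05$. The vertical overburden of LZ, $4.3\times10^5\,{\rm g/cm^2}$, then has an optical depth below 0.3, even if it is taken to be pure iron. All cross sections between Eq.~(\ref{eq:main}) and $10^{-32}\,{\rm cm}^2$ are therefore excluded. We make no claim above this value.

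\end{document}
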